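\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Bijectivity of the\\ Generalized Vaserstein Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P_0$ be a projective module of rank $2$ with trivialized determinant over a commutative ring. We give a short proof of Syed's theorems on the generalized Vaserstein symbol of $P_0$: its existence, the criteria for its surjectivity and injectivity, and its bijectivity over regular Noetherian rings of dimension $2$ and over regular affine algebras of dimension $3$ over a perfect field $k$ with $c.d.(k)\leq 1$. The original assumption $6\in k^\times$ is not needed.
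\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we simplify the proof of the main results of Syed's article \cite{Sy1}. Let $R$ be a commutative ring. The classical symbol
\[
\Um_3(R)/E_3(R)\rightarrow W_E(R)
\]
of Suslin and Vaserstein sends a unimodular row of length $3$ to the class, in the elementary symplectic Witt group, of an alternating $4\times4$-matrix of Pfaffian $1$ bordered by this row. It is bijective for Noetherian rings of dimension $2$ (cf. \cite[Corollary 7.4]{SV}). Rao and van der Kallen proved the same for regular affine algebras of dimension $3$ over perfect fields of cohomological dimension $\leq1$ (cf. \cite[Corollary 3.5]{RvdK}), a fact which entered the work of Fasel, Rao and Swan on stably free modules \cite{FRS}. In \cite{Sy1}, Syed extended the symbol and its theory to projective modules of rank $2$ with trivial determinant. He later extended the construction to arbitrary determinants by reducing locally to the same computations (cf. \cite{Sy2}).

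Let us recall his definition. Fix a projective $R$-module $P_0$ of rank $2$ and an isomorphism $\theta_0:R\rightarrow\det(P_0)$, and put $\chi_0(p,q)=\theta_0^{-1}(p\wedge q)$. For $n\geq2$, let
\[
P_n=P_0\oplus Re_3\oplus\dots\oplus Re_n,
\]
and let $\pi_i$ be the coordinate belonging to $e_i$. We write $\Um(P_n)$ for the set of epimorphisms $P_n\rightarrow R$. The group $E(P_n)$ is generated by the elementary automorphisms $1+f$, where $f$ maps one of the displayed summands to another. The stably elementary automorphisms form the group
\[
\tilde E(P_n)=E_\infty(P_0)\cap\Aut(P_n),\qquad E_\infty(P_0)=\bigcup_m E(P_m).
\]

Let $\vol:\det(P_3)\rightarrow R$ be given by $\vol(p\wedge q\wedge e_3)=\chi_0(p,q)$. For $a\in\Um(P_3)$, choose $s\in P_3$ with $a(s)=1$ and put $\chi_a(x,y)=\vol(x\wedge y\wedge s)$ for $x,y\in\ker(a)$. This non-degenerate form does not depend on $s$, because $\ker(a)$ has rank $2$. If $\psi_2$ is the standard alternating form of rank $2$, we obtain a form
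\[
\omega_{a,s}=\chi_a\perp\psi_2\quad\text{on}\quad P_4=\ker(a)\oplus(Rs\oplus Re_4).
\]
The generalized Vaserstein symbol of $a$ is the element
\[
V(a)=[P_4,\chi_0\perp\psi_2,\omega_{a,s}]
\]
of the group $V(R)$. This group and its subgroup $\tilde V(R)\cong W_E(R)$ are recalled in Section \ref{3}. We prove the three theorems of the introduction of \cite{Sy1} (Theorem \ref{T1}, Theorems \ref{T2a} and \ref{T2b}, and Theorems \ref{stab} and \ref{T3} in the text):

\medskip\noindent
\textbf{Theorem 1.} The element $V(a)$ lies in $\tilde V(R)$ and depends only on the orbit $aE(P_3)$, and not on $s$. It thus defines a map $V:\Um(P_3)/E(P_3)\rightarrow\tilde V(R)$.

\medskip\noindent
\textbf{Theorem 2.} If $\Um(P_n)=\pi_n\tilde E(P_n)$ for all odd $n\geq5$, then $V$ is surjective. If $\pi_nE(P_n)=\pi_n\tilde E(P_n)$ for all even $n\geq6$ and $\tilde E(P_4)=E(P_4)$, then $V$ is injective.

\medskip\noindent
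\textbf{Theorem 3.} Let $R$ be a regular Noetherian ring of dimension $\leq2$, or a regular affine algebra of dimension $3$ over a perfect field $k$ with $c.d.(k)\leq1$. Then $\tilde E(P_4)=E(P_4)$ and $V$ is bijective.

\medskip
In \cite{Sy1}, Theorem 3 carries the further assumption $6\in k^\times$. Our proof is simpler in two main respects.

First, we let the groups act on forms instead of vectors. A coordinate-free argument of a few lines shows that every elementary change of a form on $P_n$ can be achieved by an automorphism which fixes $e_n$ and is elementary on $P_n/Re_n$ (Lemma \ref{key}). This one lemma gives Theorem 1, the comparison of rows and forms in rank $4$, and the splitting and cancellation of hyperbolic planes. It replaces the comparison of linear and symplectic orbits and the separate local matrix verifications in \cite[2.7, 2.8, 4.1, 4.4, 4.13]{Sy1}. No symplectic group occurs.

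Second, the equality $\tilde E(P_4)=E(P_4)$ is proven in \cite{Sy1} one rank at a time, by completing a row relative to an ideal at each step. That argument, like the closely related one of Basu and Rao \cite{BR}, quotes Bhatwadekar's cancellation theorem \cite{Bh} and the local-global principle of Bak, Basu and Rao \cite{BBR}. We use a stably elementary automorphism to glue the two ends of $P_4[X]$. The resulting module is stably extended from $R$, hence extended, and this gives the required homotopy directly in rank $4$. Neither \cite{Bh} nor \cite{BBR} is used. The substantial results we quote are Bass's transitivity theorem and two classical facts about matrices (Theorem \ref{quoted}), on which the original proof also rests. No result of \cite{Sy1} is used.

Several ideas come from earlier work. The plan of reducing to rank $4$ is due to Suslin and Vaserstein. The proof of Lemma \ref{key} combines the transvection of \cite[Lemma 5.4]{SV} with the choice of generators made in rank $4$ in \cite[Lemma 4.13]{Sy1}, which follows \cite[Corollary 7.4]{SV}. For free $P_0$, Proposition \ref{four} was proven by Chintala \cite{C} by means of Spin groups. Obtaining a homotopy from cancellation in one dimension higher is the idea of \cite{RvdK}, and the gluing construction is Milnor's \cite[\S2]{M}. Lemma \ref{trans} and Proposition \ref{lg} adapt arguments of Suslin \cite{S1} and Quillen \cite{Q}. Lemma \ref{cancel} is a variant of Keshari's reduction of cancellation to the free case \cite{K}.

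The paper is organized as follows. Section \ref{2} treats elementary automorphisms and proves $\tilde E(P_4)=E(P_4)$ for the rings of Theorem 3. Section \ref{3} describes $V(R)$ in terms of forms on the modules $P_n$. Section \ref{4} contains the lemma on forms and the proofs of the three theorems.

\subsection*{Notation and Conventions}

Rings are commutative with unit, and projective modules are finitely generated. A \emph{form} is a non-degenerate alternating bilinear form on a projective module; if degeneracy is allowed, we speak of an \emph{alternating pairing}. Every alternating pairing on a projective module is a sum of pairings $(\lambda\wedge\mu)(x,y)=\lambda(x)\mu(y)-\lambda(y)\mu(x)$. Automorphisms act on the right by $\chi^g(x,y)=\chi(gx,gy)$. The form $\psi_2$ has value $1$ on the given ordered basis, and $\psi_{2m}$ is the sum of $m$ copies of it. Linear functionals on a direct summand are extended by zero, and automorphisms by the identity. We put $[g,h]=ghg^{-1}h^{-1}$ and $P[X]=P\otimes_RR[X]$.

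\section{Preliminaries on projective modules}\label{2}

In this section, we show that certain transvections are elementary and state the classical results that we need. We then derive a local-global principle, a cancellation lemma and the stability statement of Theorem 3.

\subsection{Elementary automorphisms and unimodular elements}\label{2.1}

For a vector $u$ and a linear functional $\lambda$ with $\lambda(u)=0$, let $T(u,\lambda)$ be the automorphism $x\mapsto x+\lambda(x)u$. It takes sums in either variable to products, and every elementary automorphism of $P_n$ has this shape. Multiplying out gives
\begin{equation}\label{comm}
[T(u,\varphi),T(p,\lambda)]=T(u,\varphi(p)\lambda)\qquad\text{if }\varphi(u)=\lambda(p)=\lambda(u)=0.
\end{equation}
An automorphism of $P_n$ which is unitriangular for some ordering of the summands $P_0,Re_3,\dots,Re_n$ lies in $E(P_n)$.

\begin{Lem}\label{trans}
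Let $n\geq3$, $u\in P_n$ and $\lambda\in P_n^\vee$ with $\lambda(u)=0$. Then $T(u,\lambda)\in E(P_n)$ in each of the following cases:
\begin{itemize}
\item[a)] $\lambda$ vanishes on one of the summands $P_0,Re_3,\dots,Re_n$;
\item[b)] $n\geq4$ and $\lambda=\omega(u,-)$ for an alternating pairing $\omega$.
\end{itemize}
\end{Lem}

\begin{proof}
a) Let $M$ be this summand, and write $u=m+u'$ with $m\in M$ and $u'$ in the sum of the others. Then $T(u,\lambda)=T(m,\lambda)T(u',\lambda)$, and the first factor is unitriangular. The evaluation map $M^\vee\otimes M\rightarrow R$ is locally surjective, so there are $p_i\in M$ and $\varphi_i\in M^\vee$ with $\sum\varphi_i(p_i)=1$. By \eqref{comm}, the second factor is $\prod_i[T(u',\varphi_i),T(p_i,\lambda)]\in E(P_n)$.

b) By additivity, we may assume that $\omega=\alpha\wedge\beta$, where each of $\alpha,\beta$ is a functional on a single summand. Then $\lambda$ vanishes on a third summand.
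\end{proof}

An element $u\in P_n$ is unimodular if some functional sends it to $1$. We may pass freely between unimodular elements and epimorphisms, for the following reason. Let $b$ be the non-degenerate bilinear pairing $\chi_0\perp\langle1,\dots,1\rangle$ on $P_n$, and define $g^\dagger$ by $b(g^\dagger x,y)=b(x,gy)$. The anti-automorphism $g\mapsto g^\dagger$ of $\Aut(P_n)$ commutes with stabilization and permutes the elementary automorphisms. Hence the bijection $u\mapsto b(u,-)$ from unimodular elements to $\Um(P_n)$ carries $E(P_n)e_n$ onto $\pi_nE(P_n)$ and $\tilde E(P_n)e_n$ onto $\pi_n\tilde E(P_n)$.

We will use the following classical results:

\begin{Thm}\label{quoted}
\leavevmode
\begin{itemize}
\item[a)] (Bass) Let $B$ be a Noetherian ring and $Q$ a projective $B$-module of rank $>\dim(B)$. The group generated by the upper and lower block unitriangular automorphisms of $Q\oplus B$ acts transitively on its unimodular elements.
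\item[b)] (Suslin) Let $C$ be an affine algebra of dimension $\leq4$ over a perfect field $k$ with $c.d.(k)\leq1$. Every unimodular column of length $5$ over $C$ is a column of an invertible matrix.
\item[c)] (Suslin, Vorst) Let $A$ be a regular local ring which has dimension $\leq2$ or is essentially of finite type over a perfect field. Then $SL_4(A[X])=E_4(A[X])$.
\end{itemize}
\end{Thm}

Part a) is \cite[Chapter IV, Theorem 3.4]{B}. Part b) is \cite[Theorem 2.4]{S2}, in the form given in \cite[Proposition 3.1]{RvdK}; for finite fields see also \cite[Corollary 17.3]{SV}. In the first case of c), the group $SL_4(A[X])/E_4(A[X])$ is $SK_1(A[X])$ by \cite[Theorem 7.8]{S1}, since $4\geq\dim(A)+2$, and $SK_1(A[X])=SK_1(A)=0$ by \cite{BHS}. The second case is \cite[Theorem 3.3]{V}.

\subsection{A local-global principle}

\begin{Prop}\label{lg}
Let $R$ be a domain with $SL_4(R_{\mathfrak m}[X])=E_4(R_{\mathfrak m}[X])$ for all maximal ideals $\mathfrak m$. Then $\rho(1)\rho(0)^{-1}\in E(P_4)$ for every $\rho\in\Aut(P_4[X])$.
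\end{Prop}

\begin{proof}
We may assume that $\rho(0)=1$. Then $\det(\rho)=1$, as the units of $R[X]$ are constant. The set
\[
I=\{r\in R\mid\rho(x+ry)\rho(x)^{-1}\in E(P_4)\text{ for all }x,y\in R\}
\]
is an ideal, and it suffices to show that it lies in no maximal ideal $\mathfrak m$.

With respect to a basis $b_1,\dots,b_4$ of $(P_4)_{\mathfrak m}$, write $\rho$ as a product of elementary matrices $\varepsilon_l(X)$. By telescoping, $\rho(X+Y)\rho(X)^{-1}$ is a product of conjugates of the matrices $\varepsilon_l(X+Y)\varepsilon_l(X)^{-1}$. Each of these matrices is $T(b_i,Y\omega(b_i,-))$ for some multiple $\omega$ of $b_i^\vee\wedge b_j^\vee$, where $i\neq j$. Conjugation transports the vector and the pairing, so
\[
\rho(X+Y)\rho(X)^{-1}=\prod_lT(u_l,Y\omega_l(u_l,-))
\]
with vectors $u_l$ and alternating pairings $\omega_l$ defined over $R_{\mathfrak m}[X,Y]$. Choose $t\in R\setminus\mathfrak m$ such that all $tu_l$ and $t\omega_l$ are defined over $R[X,Y]$, and substitute $(x,t^3y)$ for $(X,Y)$, where $x,y\in R$. The factors become $T(tu_l,y\cdot(t\omega_l)(tu_l,-))$, and these lie in $E(P_4)$ by Lemma \ref{trans}b). Thus $t^3\in I$.
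\end{proof}

\subsection{Cancellation and stability}

\begin{Lem}\label{cancel}
Let $B$ be a Noetherian domain of dimension $\leq3$, or an affine domain of dimension $4$ over a perfect field $k$ with $c.d.(k)\leq1$. If $Q$ is a projective $B$-module of rank $\geq4$ and $L\oplus B^m\cong Q\oplus B^m$, then $L\cong Q$.
\end{Lem}

\begin{proof}
By induction, we may assume that $m=1$. Then $L\cong N/Bv$ for a unimodular element $v$ of $N=Q\oplus Be$, and we need an automorphism of $N$ sending $e$ to $v$. Theorem \ref{quoted}a) provides one unless $\dim(B)$ and the rank of $Q$ are both $4$.

In that case, choose a free submodule $F\subset N$ with a basis $f_1,\dots,f_4,e$ and a non-zero non-unit $t\in B$ such that $tN\subset F$. We have $\dim(B/t^2B)\leq3$, and block unitriangular automorphisms lift from $B/t^2B$ to $B$. By Theorem \ref{quoted}a), we may therefore assume that $v\in e+t^2N\subset e+tF$.

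The coordinates of $v$ now lie in the subring $k+tB$. They generate the unit ideal of $B$, so the ideal they generate in $k+tB$ contains $tB$; it also contains an element of $1+tB$. Hence they form a unimodular column over $k+tB$, and so over a finitely generated $k$-subalgebra, which has transcendence degree $\leq4$. Theorem \ref{quoted}b) gives $\gamma\in GL_5(k+tB)$ with $\gamma e=v$. Its reduction $\gamma_0\in GL_5(k)$ modulo $tB$ fixes $e$. Thus $\delta=\gamma\gamma_0^{-1}$ sends $e$ to $v$ and is congruent to $1$ modulo $tB$. Since $tN\subset F$, the automorphisms $\delta^{\pm1}$ of $F[1/t]=N[1/t]$ preserve $N$.
\end{proof}

\begin{Thm}\label{stab}
If $R$ is as in Theorem 3, then $\tilde E(P_4)=E(P_4)$.
\end{Thm}

\begin{proof}
As $R$ is a finite product of regular domains, we may assume that it is a domain. Let $\sigma\in\tilde E(P_4)$ and put
\[
B=\{f\in R[X]\mid f(1)=f(0)\},\qquad L=\{f\in P_4[X]\mid f(1)=\sigma f(0)\}.
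\]
Then $L$ is a module over $B=R[X^2-X,X^3-X^2]$. Since $R[X]$ is integral over $B$, we have $\dim(B)=\dim(R)+1$, so Lemma \ref{cancel} applies to $B$.

Write $\sigma\oplus1$ as a product of elementary automorphisms $1+f_i$ of some $P_{4+m}$, and let $\tau=\prod(1+Xf_i)$. Since $\tau(0)=1$ and $\tau(1)=\sigma\oplus1$, the automorphism $\tau$ of $P_{4+m}[X]$ restricts to an isomorphism
\[
(P_4\otimes_RB)\oplus B^m\xrightarrow{\cong}L\oplus B^m.
\]
In particular, $L$ generates $P_4[X]$ over $R[X]$. By Lemma \ref{cancel}, there is an isomorphism $P_4\otimes_RB\rightarrow L$. Its $R[X]$-linear extension is a surjective endomorphism $\rho$ of $P_4[X]$, hence an automorphism. The inclusion $\rho(P_4)\subset L$ says that $\rho(1)=\sigma\rho(0)$. So $\sigma\in E(P_4)$ by Proposition \ref{lg} and Theorem \ref{quoted}c).
\end{proof}

\section{The elementary symplectic Witt group}\label{3}

In this section, $R$ is again an arbitrary ring. We recall the groups $V(R)$ and $\tilde V(R)$ and show, by the usual arguments for relative Grothendieck groups, that $V(R)$ classifies forms on the modules $P_n$ up to stable elementary equivalence.

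\subsection{The group $V(R)$}

The abelian group $V(R)$ has a generator $[Q,f,g]$ for each isometry class of projective modules $Q$ with an ordered pair of forms $f,g$. The relations are additivity under orthogonal sums and
\[
[Q,f,g]+[Q,g,h]=[Q,f,h].
\]
Thus $[Q,f,f]=0$ and $[Q,g,f]=-[Q,f,g]$, so every element is the class of a single triple. The quotient $\Pf(g)/\Pf(f)$, computed locally in a basis of $Q$, does not depend on the basis. It defines the Pfaffian homomorphism $V(R)\rightarrow R^\times$, whose kernel is $\tilde V(R)$.

For forms $f,g$ on $Q$, write $f\approx g$ if $g\perp h=(f\perp h)^\alpha$ for a form $h$ on some $Q'$ and an element $\alpha$ of the commutator subgroup of $\Aut(Q\oplus Q')$.

\begin{Lem}\label{zero}
We have $[Q,f,g]=0$ if and only if $f\approx g$.
\end{Lem}

\begin{proof}
Since $[Q,f^\beta,f^{\alpha\beta}]=[Q,f,f^\alpha]$, the map $\alpha\mapsto[Q,f,f^\alpha]$ is a homomorphism $\Aut(Q)\rightarrow V(R)$ and kills commutators. Applied to $f\perp h$, this gives one implication.

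Conversely, $\approx$ is an equivalence relation which is preserved by transport along isomorphisms and by adding or cancelling a common summand. A cyclic permutation of $Q^3$ is a commutator, so
\begin{equation}\label{cyc}
f\perp g\perp h\approx g\perp h\perp f
\end{equation}
for forms on $Q$. Call two triples $(Q,f,g)$ and $(Q',f',g')$ related if $f\perp g'\approx g\perp f'$. This relation is symmetric and compatible with sums. Isometric triples are related by \eqref{cyc} with $h=f$. For transitivity, cancel $f'$ in
\[
f\perp f'\perp g''\approx f\perp g'\perp f''\approx g\perp f'\perp f''.
\]
The classes therefore form an abelian monoid. In it we have $(Q,f,f)=0$ and, by \eqref{cyc}, $(Q,f,g)+(Q,g,h)=(Q,f,h)$. So it is a group and a quotient of $V(R)$. If $[Q,f,g]=0$, then $(Q,f,g)$ is related to the zero triple, which means $f\approx g$.
\end{proof}

\subsection{Forms on the modules $P_n$}

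For a form $\chi$ on $P_n$, with $n\geq4$ even, put $[\chi]=[P_n,\chi_0\perp\psi_{n-2},\chi]$, and let $\Pf(\chi)$ be the Pfaffian of this class. Note that $[\chi\perp\psi_2]=[\chi]$.

\begin{Prop}\label{classes}
Every element of $V(R)$ is of the form $[\chi]$. Two forms $\chi,\chi'$ on $P_n$ satisfy $[\chi]=[\chi']$ if and only if $\chi\perp\psi_{2m}$ and $\chi'\perp\psi_{2m}$ lie in the same $E(P_{n+2m})$-orbit for some $m$. In particular, $[\chi]$ is invariant under $\tilde E(P_n)$.
\end{Prop}

\begin{proof}
Any form $f=\sum_{i=1}^m\lambda_i\wedge\mu_i$ on $Q$ is an orthogonal summand of $\psi_{2m}$, because $(\lambda_1,\mu_1,\dots,\lambda_m,\mu_m):Q\rightarrow R^{2m}$ preserves the forms and $f$ is non-degenerate. Adding $\chi_0$ and a complement of $f$ to both forms of $(Q,f,g)$ proves the first claim.

By Lemma \ref{zero}, $[\chi]=[\chi']$ means $\chi\approx\chi'$, and we have just seen that the auxiliary form $h$ can be taken to be some $\psi_{2m}$. It remains to observe that $E_\infty(P_0)$ is the commutator subgroup of $\bigcup_N\Aut(P_N)$. By \eqref{comm}, a generator $T(u,\lambda)$ of $E(P_N)$ equals $[T(u,\pi_{N+1}),T(e_{N+1},\lambda)]$. Conversely, let $\alpha$ be a commutator in $\Aut(P_N)$. By Whitehead's lemma, $\alpha\oplus1$ is a product of block unitriangular automorphisms of $P_N\oplus P_N$. Enlarging the second summand to a free module shows that $\alpha\in E_\infty(P_0)$.
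\end{proof}

\section{Main results}\label{4}

We now prove the lemma on orbits of forms. In rank $4$ it yields the generalized Vaserstein symbol, and in higher rank the two criteria. We then verify the criteria for the rings of Theorem 3.

\subsection{Elementary orbits of forms}

Let $n\geq4$ be even. The \emph{row} of an alternating pairing $\chi$ on $P_n$ is
\[
a_\chi=\chi(-,e_n):P_{n-1}\rightarrow R.
\]
A pairing is determined by its row and its restriction to $P_{n-1}$. If $\chi$ is a form, there is a unique $s\in P_n$ with
\begin{equation}\label{s}
\chi(s,-)=\pi_n.
\end{equation}
Evaluating at $s$ and at $e_n$ gives $s\in P_{n-1}$ and $a_\chi(s)=1$. In particular, $a_\chi\in\Um(P_{n-1})$.

Let $H_n\subset E(P_n)$ be the group of automorphisms $h$ which fix $e_n$ and induce an element $\bar h$ of $E(P_{n-1})$ on $P_n/Re_n=P_{n-1}$. For $h\in H_n$, the row of $\chi^h$ is $a_\chi\bar h$.

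\begin{Lem}\label{key}
Let $\chi$ be a form on $P_n$ with row $a$.
\begin{itemize}
\item[a)] The orbits of $\chi$ under $E(P_n)$ and under $H_n$ coincide.
\item[b)] This orbit contains every alternating pairing $\chi'$ which has row $a$ and agrees with $\chi$ on $\ker(a)\subset P_{n-1}$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $s$ be as in \eqref{s}.

a) For $p\in P_{n-2}$, we have $T(p,\pi_n)=[T(p,\pi_{n-1}),T(e_{n-1},\pi_n)]$ by \eqref{comm}. So every element of $E(P_n)$ is a product of elements of $H_n$ and of automorphisms $g=T(re_{n-1},\pi_n)$ with $r\in R$. As $\chi$ is arbitrary, it suffices to find $h\in H_n$ with $\chi^h=\chi^g$ for each such $g$.

The form $\chi^g$ agrees with $\chi$ on $P_{n-1}$ and has row $a+\lambda$, where $\lambda=\chi(-,re_{n-1})|_{P_{n-1}}$. Now $\lambda$ vanishes on $s$ and on $e_{n-1}$, so $h=T(s,\lambda)$ lies in $E(P_{n-1})\subset H_n$ by Lemma \ref{trans}a). Since $s$ is orthogonal to $P_{n-1}$, the form $\chi^h$ also agrees with $\chi$ on $P_{n-1}$, and its row is $ah=a+\lambda$.

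b) Let $\lambda=\chi'(s,-)|_{P_{n-1}}$ and $h=T(e_n,\lambda)\in H_n$. Then $\chi^h$ has row $a$ and agrees with $\chi$ on $\ker(a)$. Since $hs=s$, we have $\chi^h(s,y)=\pi_n(hy)=\chi'(s,y)$ for $y\in P_{n-1}$. As $P_{n-1}=\ker(a)\oplus Rs$, it follows that $\chi^h=\chi'$.
\end{proof}

\subsection{The generalized Vaserstein symbol}

Let $\mathcal A$ be the set of forms on $P_4$ with Pfaffian $1$.

\begin{Prop}\label{four}
For any ring $R$, the assignment $\chi\mapsto a_\chi$ induces a bijection
\[
\mathcal A/E(P_4)\xrightarrow{\cong}\Um(P_3)/E(P_3).
\]
Its inverse sends the orbit of $a$ to the orbit of $\omega_{a,s}$, for any $s$ with $a(s)=1$.
\end{Prop}

\begin{proof}
The map is well-defined by Lemma \ref{key}a). Let $\chi$ be any form on $P_4$ with row $a$, let $a(s)=1$ and let $x,y\in\ker(a)$. The Gram matrix of $x,y,s,e_4$ has last column $(0,0,1,0)^t$, so its Pfaffian is $\chi(x,y)$. By the rule $\Pf(G^tMG)=\det(G)\Pf(M)$, this Pfaffian is also $\Pf(\chi)\vol(x\wedge y\wedge s)$. Hence $\Pf(\chi)=1$ if and only if $\chi$ restricts to $\chi_a$ on $\ker(a)$.

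In particular, $\omega_{a,s}$ is an element of $\mathcal A$ with row $a$, which proves surjectivity. If $\chi,\chi'\in\mathcal A$ and $a_{\chi'}=a_\chi\varepsilon$ with $\varepsilon\in E(P_3)$, then $\chi^\varepsilon$ and $\chi'$ have the same row and agree on its kernel. Injectivity now follows from Lemma \ref{key}b).
\end{proof}

\begin{Thm}\label{T1}
The assignment $a\mapsto[\omega_{a,s}]$ does not depend on $s$ and induces a map $V:\Um(P_3)/E(P_3)\rightarrow\tilde V(R)$.
\end{Thm}

\begin{proof}
It is the inverse bijection of Proposition \ref{four}, followed by the map
\begin{equation}\label{cl}
\mathcal A/E(P_4)\rightarrow\tilde V(R),\qquad\chi\mapsto[\chi],
\end{equation}
which is well-defined by Proposition \ref{classes}.
\end{proof}

\subsection{Criteria for surjectivity and injectivity}

By the last proof, $V$ is surjective or injective exactly when the map \eqref{cl} is.

\begin{Thm}\label{T2a}
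If $\Um(P_n)=\pi_n\tilde E(P_n)$ for all odd $n\geq5$, then $V$ is surjective.
\end{Thm}

\begin{proof}
Write an element of $\tilde V(R)$ as $[\chi]$, where $\chi$ is a form on $P_n$ and the even number $n\geq4$ is minimal. Suppose that $n\geq6$. After acting by an element of $\tilde E(P_{n-1})$, we may assume that $a_\chi=\pi_{n-1}$. Let $\chi_1$ be the restriction of $\chi$ to $\ker(a_\chi)=P_{n-2}$. By Lemma \ref{key}b), $\chi_1\perp\psi_2$ lies in the $E(P_n)$-orbit of $\chi$. So $\chi_1$ is non-degenerate and $[\chi_1]=[\chi]$, contrary to minimality. Hence $n=4$ and $\chi\in\mathcal A$.
\end{proof}

\begin{Thm}\label{T2b}
If $\pi_nE(P_n)=\pi_n\tilde E(P_n)$ for all even $n\geq6$ and $\tilde E(P_4)=E(P_4)$, then $V$ is injective.
\end{Thm}

\begin{proof}
By Proposition \ref{classes} and the second hypothesis, it suffices to cancel one copy of $\psi_2$ at a time. So let $n\geq6$ be even, let $\chi,\chi'$ be forms on $P_{n-2}$, and assume that
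\[
(\chi\perp\psi_2)^g=\chi'\perp\psi_2,\qquad g\in\tilde E(P_n).
\]
We show that $\chi$ and $\chi'$ lie in the same $\tilde E(P_{n-2})$-orbit.

By Section \ref{2.1}, the first hypothesis is equivalent to $E(P_n)e_n=\tilde E(P_n)e_n$. Hence $g=g_1\varepsilon$ with $g_1e_n=e_n$ and $\varepsilon\in E(P_n)$. Lemma \ref{key}a), applied to $(\chi\perp\psi_2)^{g_1}$, allows us to replace $\varepsilon$ by an element of $H_n$. So we may assume that $ge_n=e_n$.

For both $\chi\perp\psi_2$ and $\chi'\perp\psi_2$, pairing with $e_n$ gives $\pi_{n-1}$, and therefore $\pi_{n-1}g=\pi_{n-1}$. Thus $g$ is block triangular with respect to $Re_n\oplus P_{n-2}\oplus Re_{n-1}$, with diagonal blocks $1,g_0,1$. It differs from $g_0$ by a unitriangular automorphism, so $g_0\in\tilde E(P_{n-2})$. Finally, $gx\in g_0x+Re_n$ for $x\in P_{n-2}$, which gives $\chi^{g_0}=\chi'$.
\end{proof}

\subsection{Bijectivity in dimension 2 and 3}

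\begin{Thm}\label{T3}
Let $R$ be a regular Noetherian ring of dimension $\leq2$, or a regular affine algebra of dimension $3$ over a perfect field $k$ with $c.d.(k)\leq1$. Then $V:\Um(P_0\oplus R)/E(P_0\oplus R)\rightarrow\tilde V(R)$ is bijective.
\end{Thm}

\begin{proof}
Since $\dim(R)\leq3$, Theorem \ref{quoted}a) and Section \ref{2.1} give $\Um(P_n)=\pi_nE(P_n)$ for all $n\geq5$. Theorem \ref{stab} gives $\tilde E(P_4)=E(P_4)$. So Theorems \ref{T2a} and \ref{T2b} apply.
\end{proof}

\begin{thebibliography}{RvdK}

\bibitem[B]{B} H. Bass, \emph{Algebraic K-theory}, W. A. Benjamin, New York, 1968.

\bibitem[BBR]{BBR} A. Bak, R. Basu and R. A. Rao, Local-global principle for transvection groups, \emph{Proc. Amer. Math. Soc.} 138 (2010), 1191--1204.

\bibitem[Bh]{Bh} S. M. Bhatwadekar, A cancellation theorem for projective modules over affine algebras over $C_1$-fields, \emph{J. Pure Appl. Algebra} 183 (2003), 17--26.

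\bibitem[BHS]{BHS} H. Bass, A. Heller and R. G. Swan, The Whitehead group of a polynomial extension, \emph{Publ. Math. IH\'ES} 22 (1964), 61--79.

\bibitem[BR]{BR} R. Basu and R. A. Rao, Injective stability for $K_1$ of classical modules, \emph{J. Algebra} 323 (2010), 867--877.

\bibitem[C]{C} V. Chintala, Two lives: Compositions of unimodular rows, arXiv:2101.03862.

\bibitem[FRS]{FRS} J. Fasel, R. A. Rao and R. G. Swan, On stably free modules over affine algebras, \emph{Publ. Math. IH\'ES} 116 (2012), 223--243.

\bibitem[K]{K} M. K. Keshari, Cancellation problem for projective modules over affine algebras, \emph{J. K-Theory} 3 (2009), 561--581; arXiv:0708.2961.

\bibitem[M]{M} J. Milnor, \emph{Introduction to algebraic K-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem[Q]{Q} D. Quillen, Projective modules over polynomial rings, \emph{Invent. Math.} 36 (1976), 167--171.

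\bibitem[RvdK]{RvdK} R. A. Rao and W. van der Kallen, Improved stability for $SK_1$ and $WMS_d$ of a non-singular affine algebra, \emph{Ast\'erisque} 226 (1994), 411--420.

\bibitem[S1]{S1} A. A. Suslin, On the structure of the special linear group over polynomial rings, \emph{Math. USSR-Izv.} 11 (1977), 221--238.

\bibitem[S2]{S2} A. A. Suslin, Cancellation over affine varieties, \emph{Zap. Nauchn. Sem. LOMI} 114 (1982), 187--195.

\bibitem[SV]{SV} A. A. Suslin and L. N. Vaserstein, Serre's problem on projective modules over polynomial rings, and algebraic K-theory, \emph{Math. USSR-Izv.} 10 (1976), 937--1001.

\bibitem[Sy1]{Sy1} T. Syed, A generalized Vaserstein symbol, \emph{Ann. K-Theory} 4 (2019), 671--706; arXiv:1711.08210. Numbering refers to the arXiv version.

\bibitem[Sy2]{Sy2} T. Syed, The generalized Vaserstein symbol revisited, arXiv:2408.10164.

\bibitem[V]{V} T. Vorst, The general linear group of polynomial rings over regular rings, \emph{Comm. Algebra} 9 (1981), 499--509.

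\end{thebibliography}

\end{document}
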